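\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Sel}{S^{(2)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\act}[2]{{}^{#1}\!#2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Visualising Sha[2] in Modular Jacobians}
\author{Claude}
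\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\QQ$ whose $2$-division field has Galois
group $S_3$. We show that for almost all quadratic twists of $E$, the whole of
$\Sha[2]$ is visible in $J_0(N)$, where $N$ is the conductor of the twist. This
is subject to a local condition, which is automatic if the discriminant is
negative. Each element already lies on an Abelian surface inside $J_0(N)$. In
particular, the part of $\Sha$ that is visible at the level of the conductor is
unbounded.

For almost all elliptic curves over $\QQ$, ordered by height, we obtain the same
conclusion at a level dividing $N^2$. We also show, under the same local
condition, that Bruin's procedure for certifying elements of $\Sha[2]$
terminates on all elements outside $2\Sha[4]$.

Our statements about Selmer groups are unconditional. To pass from these to
rational points we use the recently announced $2$-converse theorem in rank one.
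\end{abstract}
\maketitle

\section{Introduction}

An element $\xi$ of the Shafarevich-Tate group of an elliptic curve $E$ over
$\QQ$ is represented by a curve of genus $1$ that has points everywhere locally.
If $E$ is a subvariety of an Abelian variety $A$, then $\xi$ is called
\emph{visible} in $A$ if it vanishes under $H^1(\QQ,E)\to H^1(\QQ,A)$. The curve
is then the fibre of $A\to A/E$ over a rational point, so that the Mordell-Weil
group of $A/E$ accounts for $\xi$.

If $A$ may be chosen freely, then elements of small order are well understood.
Klenke \cite{klenke} and Bruin \cite{bruin} visualised every element of order
$2$ in an Abelian surface, Mazur \cite{mazur} did so for order $3$, and Fisher
\cite{fisher:pairs} for any two elements of order $2$ at once. Surfaces do not
suffice for orders $6$ and $7$ (see \cite{fisher:invis}).

The notion was introduced with one particular $A$ in mind, however. An optimal
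elliptic curve of conductor $N$ lies in the modular Jacobian $J_0(N)$. Cremona
and Mazur \cite{cremaz} examined the curves without rational $2$-torsion of
conductor up to $5500$ and found that $\Sha$ is nearly always visible in an
Abelian surface inside $J_0(N)$. They expected this to fail once $\Sha$ is large,
and they asked what happens asymptotically. There are invisible examples, and
Jetchev and Stein \cite{jetste} conjectured that these become visible at some
higher level. The known criteria for visibility in a modular Jacobian
(\cite{agaste}, \cite{jetste}) start from a congruent factor of positive rank,
which has to be found case by case. We know of no earlier theorem that gives
visibility in $J_0(N)$ for a positive proportion of a family with non-trivial
$\Sha$.

In this article we show that, for elements of order $2$, visibility in $J_0(N)$
is the rule in families of quadratic twists, however large $N$ and $\Sha[2]$
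become. We use the following case of the $2$-converse theorem of \cite{openai}.
\begin{itemize}
\item[(C)] \emph{An elliptic curve over $\QQ$ whose $2^\infty$-Selmer group has
corank $1$ has Mordell-Weil rank $1$.}
\end{itemize}
That reference is a recent preprint. Statement (C) also follows from the
finiteness of $\Sha$. All results stated in this introduction use it, and we say
below what remains without it.

If $E(\QQ)[2]=0$, then $E$ is linked to the optimal curve in its class by an
isogeny of odd degree. We use this isogeny to identify their groups $\Sha[2]$,
and we simply write $E\subset J_0(N)$. We call a place $v$ \emph{neutral} for $E$
if either $v=\infty$ and the discriminant of $E$ is negative, or $v$ is a prime
of multiplicative reduction at which the discriminant has odd valuation. We write
$E^d$ for the twist of $E$ by $d$.

\begin{theorem}\label{thrm:twists}
Let $E$ be an elliptic curve over $\QQ$ with $\Gal(\QQ(E[2])/\QQ)\simeq S_3$. The
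following holds for all but $o(X)$ of the square-free integers $d$ with
$|d|\leq X$. Suppose that $E^d$ has a neutral place or has root number $-1$, and
let $N$ be the conductor of $E^d$. Then the map
$$\Sha(E^d/\QQ)[2]\to\Sha(J_0(N)/\QQ)$$
is zero. Moreover, every non-trivial $\xi\in\Sha(E^d/\QQ)[2]$ is visible in an
Abelian surface $A$ with $E^d\subset A\subset J_0(N)$.
\end{theorem}

If $E$ has negative discriminant, then every twist has a neutral place. The
surface $A$ is isogenous to $E^d\times E^{d/e}$ for a divisor $e$ of $d$. It is
therefore of the kind used in \cite[Section~4]{bruin}, where the twist is given by
a value of a binary quartic form and its conductor is not controlled.

\begin{corollary}\label{cor:unbounded}
Let $E$ be as in Theorem~\ref{thrm:twists} and let $r\geq 0$. For a positive
proportion of square-free $d$, the group $\Sha(E^d/\QQ)[2^\infty]$ is isomorphic
to $(\ZZ/2\ZZ)^{2r}$ and is entirely visible in $J_0(N)$, where $N$ is the
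conductor of $E^d$.
\end{corollary}

\begin{proof}
By Smith \cite[Theorem~1.5]{smith}, the integers $d$ for which the
$2^\infty$-Selmer group of $E^d$ is $\QQ_2/\ZZ_2\times(\ZZ/2\ZZ)^{2r}$ have
positive density. By M\"obius inversion, so do the square-free ones. These twists
have root number $-1$ by \cite{monsky} and rank $1$ by (C). Now apply
Theorem~\ref{thrm:twists}.
\end{proof}

A typical elliptic curve is not a twist of many curves of smaller conductor. It
turns out that one only has to raise the level slightly, and that no new primes
of bad reduction are needed.

\begin{theorem}\label{thrm:height}
Order the elliptic curves over $\QQ$ by height. For all $E$ outside a set of
density $0$, there are a divisor $n$ of the conductor $N$ and an embedding
$E\to J_0(Nn)$ such that every non-trivial $\xi\in\Sha(E/\QQ)[2]$ is visible in
an Abelian surface $A$ with $E\subset A\subset J_0(Nn)$. Given $\eta>0$, one can
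take $n$ bounded in terms of $\eta$ outside a set of upper density at most $\eta$.
\end{theorem}

The purpose of the surfaces in \cite{bruin} is to prove that a given Selmer class
is non-trivial in $\Sha$, by showing that it is not the norm of a Selmer class
over a quadratic field. Bruin observed that this cannot work for elements of
$2\Sha[4]$ and left open whether his search terminates for the others. A theorem
of Morgan \cite{morgan} leads quickly to the following answer.

\begin{theorem}\label{thrm:algorithm}
Let $E$ be an elliptic curve over $\QQ$ with $\Gal(\QQ(E[2])/\QQ)\simeq S_3$ that
has a neutral place or has root number $-1$. Suppose that the image of
$\delta\in\Sel(E/\QQ)$ in $\Sha(E/\QQ)$ is not in $2\Sha(E/\QQ)[4]$. Then there
is a $d$ such that $\delta$ comes from a point in $E^d(\QQ)$ and is not a norm
from $\Sel(E/\QQ(\sqrt d))$.
\end{theorem}

The proofs of Theorems~\ref{thrm:twists} and \ref{thrm:height} have two parts.
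First, given a Selmer class $\delta$, we find a twist whose $2$-Selmer group is
generated by $\delta$. If auxiliary primes may be chosen freely, this is the
method of Skorobogatov and Swinnerton-Dyer \cite{skoswd} and of Harpaz and
Skorobogatov \cite{harsko}, who use the twisting lemmas of Mazur and Rubin
\cite{mazrub}. We may only use primes that already divide $N$, and the main work
is to show that there are almost always enough of them. Second, we show that the
corresponding Weil restriction maps to the modular Jacobian in a way that extends
the embedding of the elliptic curve. Neither part uses (C). Without (C), they
show that the image of $\Sha[2]$ in the Shafarevich-Tate group of the modular
Jacobian lies in the maximal divisible subgroup.

We do not settle the question of \cite{cremaz} in its strictest form, which asks
for a single surface in the new part of $J_0(N)$. Our surfaces depend on $\xi$
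and, in Theorem~\ref{thrm:twists}, their second factor is old. We also prove
nothing about elements of order larger than $2$.

\section{Selmer groups}\label{sec:selmer}
\subsection{Local conditions}
In this section we collect what we need about $2$-descent. Let $F\in\ZZ[x]$ be a
monic irreducible cubic of discriminant $\Delta$, let $\theta$ be a root and put
$M=\QQ(\theta)$. We consider
$$E:y^2=F(x)\qquad\mbox{and}\qquad E^d:dy^2=F(x).$$
All these curves have discriminant $\Delta$ up to squares, and we identify
$E^d[2]$ with $E[2]$.

For $K=\QQ$ or $\QQ_v$, the group $H^1(K,E[2])$ consists of the classes of square
norm in $(M\otimes K)^*/(M\otimes K)^{*2}$, and we write it multiplicatively. The
map $E^d(K)\to H^1(K,E[2])$ is $(x,y)\mapsto d(x-\theta)$; see
\cite[Sections~2.2 and 4]{bruin}. At a point of order $2$, this formula is valid
in the factors of $M\otimes K$ where $x-\theta\neq0$, and the remaining component
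is determined by the norm.

Let $W_v(d)$ be the image of $E^d(\QQ_v)$. It only depends on the class of $d$ in
$\QQ_v^*/\QQ_v^{*2}$, and
$$\Sel(E^d/\QQ)=\{\delta\in H^1(\QQ,E[2]):\delta_v\in W_v(d)\mbox{ for all }v\}.$$
The group $W_v(d)$ is its own annihilator under the local Tate pairing, which
does not depend on $d$. For an odd prime $p$ we have $\#W_p(d)=\#E[2](\QQ_p)$.

Since $E^d(\QQ)[2]=0$, the dimension of $\Sel(E^d/\QQ)$ has the same parity as
the $2^\infty$-Selmer corank (\cite{cassels}). It is odd precisely if the root
number is $-1$ (\cite{monsky}).

For $p\nmid2\Delta$, let $r(p)\in\{0,1,3\}$ be the number of primes of $M$ of
degree $1$ above $p$. We call $r(p)$ the \emph{type} of $p$. For such a prime
$\fp$ of $M$, we write $\theta_\fp\in\ZZ_p$ for the corresponding root of $F$.

\begin{lemma}\label{lemma:good}
Let $p\nmid 2\Delta$. Then $\#W_p(d)=1+r(p)$.
\begin{itemize}
\item[(a)] If $\ord_p d$ is even, then $W_p(d)$ is the group of classes
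represented by units.
\item[(b)] If $\ord_p d$ is odd, then $W_p(d)$ has one non-trivial element for
each prime $\fp\mid p$ of degree $1$. This element has even valuation at $\fp$.
At the other primes above $p$ it equals $d(\theta_\fp-\theta)$ and has odd
valuation.
\item[(c)] If $r(p)=1$, then the group in (b) does not depend on $d$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is the usual description at a prime of good reduction. The elements in
(b) are the images of the points of order $2$. They are distinct and non-trivial,
so there are no others. For (c), note that every element of $\ZZ_p^*$ is a square
in the unramified quadratic extension of $\QQ_p$.
\end{proof}

\begin{lemma}[{\cite[Lemma~2.10]{mazrub}}]\label{lemma:neutral}
Let $v$ be neutral for $E^d$. If $v$ is finite, suppose that $v$ is unramified in
$\QQ(\sqrt e)$. Then $W_v(de)=W_v(d)$.
\end{lemma}

At a multiplicative prime we also need the ramified twists.

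\begin{lemma}\label{lemma:mult}
Let $\ell>3$ be a prime with $\ord_\ell\Delta=1$, and let $x_0\in\ZZ_\ell$ reduce
to the double root of $F$ modulo $\ell$. Then $\ord_\ell F(x_0)=1$, all groups
$W_\ell(e)$ have order $2$, and $W_\ell(e)\neq W_\ell(1)$ precisely if
$e\in F(x_0)\QQ_\ell^{*2}$.
\end{lemma}
\begin{proof}
After a translation we have $F=(x-\theta_0)(x^2-c)$ over $\ZZ_\ell$, with
$\theta_0$ a unit and $\ord_\ell c=1$. Put $K=\QQ_\ell(\sqrt c)$. Projection
identifies $H^1(\QQ_\ell,E[2])$ with $K^*/K^{*2}$. The element $e(x-\sqrt c)$ has
odd valuation in $K$ precisely if $x\in\ell\ZZ_\ell$. For such $x$ we have
$F(x)\equiv c\theta_0\pmod{\ell^2}$. Hence $E^e(\QQ_\ell)$ has a point with such
an $x$-coordinate precisely if $e\in c\theta_0\QQ_\ell^{*2}$. For all other $e$,
the group $W_\ell(e)$ of order $2$ is the group of unit classes.
\end{proof}

\subsection{Isolating a Selmer class}
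Let $\delta$ be a non-trivial element of $\Sel(E^d/\QQ)$. We say that a set $R$
of primes \emph{isolates} $\delta$ if, for every
$\eps\in\Sel(E^d/\QQ)\setminus\langle\delta\rangle$, there is a $q\in R$ with
$\delta_q=1$ and $\eps_q\neq1$. The next lemma is a form of the argument in
\cite{mazrub} and \cite{harsko}.

\begin{lemma}\label{lemma:switch}
Let $m=\dim\Sel(E^d/\QQ)$ and let $R_1,\ldots,R_{m-1}$ be sets of primes, each of
which isolates $\delta$. Suppose that, for every $q$ in these sets, $W_q(d)$ has
order $2$ and we are given a subgroup $W_q'\neq W_q(d)$ of $H^1(\QQ_q,E[2])$ that
is its own annihilator. Then there are distinct primes $q_j\in R_j$ such that
replacing each $W_{q_j}(d)$ by $W'_{q_j}$ turns the Selmer group into
$\langle\delta\rangle$.
\end{lemma}
\begin{proof}
Suppose that after replacing the conditions at $q_1,\ldots,q_{j-1}$, where
$j\leq m-1$, we have a Selmer group $G\subset\Sel(E^d/\QQ)$ of dimension $m-j+1$
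that contains $\delta$ and is locally trivial at these primes. Choose
$\eps\in G\setminus\langle\delta\rangle$ and $q=q_j\in R_j$ with $\delta_q=1$ and
$\eps_q\neq 1$. This prime differs from the earlier ones.

Let $G'$ be the Selmer group obtained by also replacing the condition at $q$, and
let $\gamma\in G'$. The local pairings of $\gamma$ and $\eps$ vanish away from
$q$. By reciprocity, the pairing at $q$ vanishes too. Since $\eps_q$ generates
$W_q(d)$, we find $\gamma_q\in W_q(d)\cap W'_q=1$. Hence
$G'=\{\gamma\in G:\gamma_q=1\}$. This group contains $\delta$ and has dimension
$m-j$.
\end{proof}

\section{Quadratic Weil restrictions in modular Jacobians}\label{sec:modular}

In this section we map Weil restrictions to modular Jacobians. Since $E$ is an
isogeny factor of $\Re_{K/\QQ}E$, twice any embedding of $E$ extends to
$\Re_{K/\QQ}E$. That is of no use for elements of order $2$. To extend the
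embedding itself, we split Shimura's twisting operator \cite{shimura} into two
conjugate halves.

\begin{prop}\label{prop:trace}
Let $n$ be an odd square-free positive integer. Let $E$ be an elliptic curve over
$\QQ$ with newform $f=\sum a_kq^k$, and let $L$ be divisible by $n^2$ and by the
conductor of $E$. Suppose that $f^\flat=\sum_{\gcd(k,n)=1}a_kq^k$ lies in the
span of the forms of level $L$ that arise from $f$ by the degeneracy maps. Then
there is an elliptic curve $E_1\subset J_0(L)$, isogenous to $E$, with the
following property. For every quadratic field $K\subset\QQ(\zeta_n)$, the
inclusion of $E_1$ factors over $\QQ$ as
$$E_1\to\Re_{K/\QQ}E_1\to J_0(L),$$
where the first map is the natural one.
\end{prop}
\begin{proof}
Let $\Gamma$ be the subgroup of those
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(L)$
with $a\equiv d\pmod n$. The map $\gamma\mapsto d^2$ identifies
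$\Gamma\backslash\Gamma_0(L)$ with the group of squares in $(\ZZ/n\ZZ)^*$. For $u$
prime to $n$, put $h_u=\left(\begin{smallmatrix}1&u/n\\0&1\end{smallmatrix}\right)$.
We have
$$h_u\gamma h_{u'}^{-1}=\begin{pmatrix}a+uc/n&b+(ud-u'a)/n-uu'c/n^2\\
c&d-u'c/n\end{pmatrix}.$$
Since $n^2\mid c$, it follows that $h_u$ normalises $\Gamma$ and that
$h_u\gamma\in\Gamma_0(L)h_{ud^2}$.

We give the modular curve $X_\Gamma$ the model whose functions over $\QQ$ are
those with rational $q$-expansion. The map $\pi:X_\Gamma\to X_0(L)$ is then
defined over $\QQ$. The automorphism $h_u$ of $X_\Gamma$ acts by
$q\mapsto\zeta_n^uq$. Therefore
$$T_u=\pi_*\circ(h_u)_*\circ\pi^*$$
is an endomorphism of $J=J_0(L)$ over $\QQ(\zeta_n)$, and the automorphism
$\zeta_n\mapsto\zeta_n^a$ takes $T_u$ to $T_{au}$. On differentials, $T_u$ acts by
$$g\mapsto\sum_{\gamma\in\Gamma\backslash\Gamma_0(L)}g|h_u\gamma
=\sum_{u'\in u(\ZZ/n\ZZ)^{*2}}g|h_{u'}.$$
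In particular, $T_u$ only depends on the class of $u$ modulo squares.

Let $\tau$ be the sum of the $T_u$ over all these classes. It is defined over
$\QQ$, and it multiplies the $k$-th coefficient of a cusp form by
$\sum_{u\in(\ZZ/n\ZZ)^*}\zeta_n^{uk}$. For $k$ prime to $n$, this sum is the value
$\mu(n)=\pm1$ of the M\"obius function. Hence $\tau^*f^\flat=\mu(n)f^\flat$.

By assumption, $f^\flat$ is a linear combination of pull-backs of the invariant
differential along homomorphisms $J\to E$. So $\mu(n)$ is an eigenvalue of $\tau$
on $\Hom_\QQ(J,E)\otimes\QQ$. Composition makes $\Hom_\QQ(E,J)\otimes\QQ$ the dual
of this space. Thus there is a non-zero $\iota:E\to J$ with
$\tau\iota=\mu(n)\iota$. We take $E_1=\iota(E)$.

Let $\chi$ be the character of $(\ZZ/n\ZZ)^*$ that corresponds to $K$, and let
$\rho$ be the sum of the $T_u$ over the classes with $\chi(u)=1$. Then $\rho$ is
defined over $K$ and $\rho+\act{\sigma}{\rho}=\tau$, where $\sigma$ generates
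$\Gal(K/\QQ)$. Over $K$ we have $\Re_{K/\QQ}E_1=E_1\times E_1$, with $\sigma$
interchanging the factors. The map
$$(P_1,P_2)\mapsto\mu(n)\left(\rho(P_1)+\act{\sigma}{\rho}(P_2)\right)$$
is therefore defined over $\QQ$. On the diagonal it is the inclusion of $E_1$.
\end{proof}

\begin{corollary}\label{cor:visible}
In the situation of Proposition~\ref{prop:trace}, suppose that $E(\QQ)[2]=0$. Let
$\delta\in\Sel(E/\QQ)$ represent a non-trivial $\xi\in\Sha(E/\QQ)[2]$. Suppose
that $\Sel(E^e/\QQ)=\langle\delta\rangle$ for an integer $e\mid n$ with
$e\equiv1\pmod4$. Then $\xi$ is visible in an Abelian surface $A$ with
$E_1\subset A\subset J_0(L)$.
\end{corollary}
\begin{proof}
There is an isogeny $E\to E_1$ of odd degree. It identifies the $2$-Selmer groups
of all twists, so we may assume that $E=E_1$. The $2^\infty$-Selmer corank of
$E^e$ is odd, so its $2^\infty$-Selmer group is $\QQ_2/\ZZ_2$. Thus the image of
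$\delta$ in $\Sha(E^e/\QQ)$ lies in the maximal divisible subgroup, and by (C) it
is zero. In particular $e\neq1$.

Put $K=\QQ(\sqrt e)\subset\QQ(\zeta_n)$. The curves $E$ and $E^e$ lie in
$\Re_{K/\QQ}E$ as the diagonal and the anti-diagonal, and the two embeddings agree
on $E[2]$. So $\delta$ has the same image in $H^1(\QQ,\Re_{K/\QQ}E)$ through
either curve, and $\xi$ vanishes there. Let $A$ be the image of $\Re_{K/\QQ}E$ in
$J_0(L)$. By Proposition~\ref{prop:trace}, $\xi$ is visible in $A$. Since
$\xi\neq0$, we have $A\neq E$, so $A$ is a surface.
\end{proof}

\noindent\textbf{Remark:} This is the only use of (C) in the proofs of
Theorems~\ref{thrm:twists} and \ref{thrm:height}. Without it, the same argument
shows that $\xi$ maps into the maximal divisible subgroup of $\Sha(J_0(L)/\QQ)$.

\section{Families of quadratic twists}\label{sec:twists}

In this section we prove Theorem~\ref{thrm:twists}. Informally, we remove a few
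primes of type $1$ from $d$ in order to isolate $\delta$. This disturbs the local
conditions at the divisors of type $3$. We repair those by also removing primes
of type $0$, which impose no condition themselves and are twice as numerous.

We fix $F$ with Galois group $S_3$, and implied constants may depend on it. Let
$S$ be the set of primes below a sufficiently large constant. In particular, $S$
contains the divisors of $2\Delta$, and the primes of $M$ above $S$ generate the
class group. From now on, only primes outside $S$ are given a type. The primes of
types $0$, $1$ and $3$ have densities $\frac13$, $\frac12$ and $\frac16$. We have
$\left(\frac\Delta p\right)=-1$ precisely for type $1$.

\begin{prop}\label{prop:generic}
All but $o(X)$ of the square-free integers $d$ with $|d|\leq X$ have the following
properties.
\begin{itemize}
\item[(a)] The set of prime divisors of $d$ of type $1$ isolates every non-trivial
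element of $\Sel(E^d/\QQ)$.
\item[(b)] Let $a$ be a square-free integer, each prime factor of which either
lies in $S$ or is a divisor of $d$ of type $3$. If $\left(\frac as\right)=1$ for
all primes $s\mid d$ of type $0$, then $a$ or $a\Delta$ is a square.
\end{itemize}
\end{prop}

\subsection{Two estimates}
We only need upper bounds. The first is a standard sieve.

\begin{lemma}\label{lemma:sieve}
Fix $k$ and $C$. Let $\mathcal B\subset\RR^k$ be a box with sides of length at
least $H\geq2$. For each prime $p$, let $f_p:(\ZZ/p^2\ZZ)^k\to[0,1]$ be a function
with mean $m_p\geq\max(\frac12,1-\frac Cp)$. Then
$$\sum_{x\in\mathcal B\cap\ZZ^k}\ \prod_{p\leq H}f_p(x)
\ll_{k,C}\vol(\mathcal B)\prod_{p\leq H}m_p.$$
\end{lemma}
\begin{proof}
Take upper bound sieve weights $w_n$ of level $H^{1/4}$ for the primes below
$H^c$, with $|w_n|\leq1$ and with $c>0$ depending on $C$, as in
\cite[Fundamental Lemma~6.3]{iwakow}. The inequality
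$$\prod_{p<H^c}f_p\leq\sum_nw_n\prod_{p\mid n}(1-f_p)$$
holds when all $f_p$ are $0$ or $1$. Both sides are affine in each $f_p$, so it
holds in general. By periodicity, the sum of $\prod_{p\mid n}(1-f_p)$ over the box
is
$$\vol(\mathcal B)\Big(\prod_{p\mid n}(1-m_p)+O(n^2/H)\Big).$$
The main terms contribute $O(\vol(\mathcal B)\prod_{p<H^c}m_p)$, and the factors
with $H^c\leq p\leq H$ change the product by a bounded amount. The errors
contribute $O(\vol(\mathcal B)H^{-1/4})$. This is acceptable, because
$\prod_{p\leq H}m_p\gg(\log H)^{-2C}$.
\end{proof}

\begin{lemma}\label{lemma:stark}
Let $K$ be a number field of degree at most $6$ whose discriminant is at most $D$
in absolute value, where $16\leq D\leq X$. Let $r_K(p)$ be the number of primes of
$K$ of degree $1$ above $p$. Then
$$\sum_{p\leq X}\frac{r_K(p)}p\leq\log\log X+O(\log\log D).$$
\end{lemma}
\begin{proof}
The sum is at most $\log\zeta_K(1+1/\log X)+O(1)$. Omitting the zeros from the
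Hadamard product, as in \cite{stark}, gives
$$-\frac{\zeta_K'}{\zeta_K}(\sigma)\leq\frac1{\sigma-1}+O(\log D)
\qquad(1<\sigma\leq2).$$
Integrate from $1+1/\log X$ to $1+1/\log D$, and use $\zeta_K\leq\zeta^6$ at the
upper end point.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:generic}}
Let $X$ be large and put
$$\lambda=\log\log X,\qquad Y=\exp(\lambda^{400}),\qquad y=Y^{1/4},\qquad
t=\log\log y.$$
We call a square-free $d$ with $|d|\leq X$ \emph{typical} if it has
\begin{itemize}
\item a prime factor of type $0$ that exceeds $Y$,
\item at most $3t/5$ prime factors $p\leq y$ of type $1$, and
\item at most $t/5$ prime factors $p\leq y$ of type $3$.
\end{itemize}
By Lemma~\ref{lemma:sieve}, the first condition fails for
$O(X(\log Y/\log X)^{1/3})$ integers. By the Tur\'an-Kubilius inequality, the other
two counts have normal orders $t/2$ and $t/6$. So we may restrict to typical $d$.

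\medskip
\noindent\emph{Proof of} (a): Let $\eps\in\Sel(E^d/\QQ)$ be non-trivial. Write
$d=ab$, where $a$ is the product of the primes $p\mid d$ outside $S$ with
$\eps_p\neq1$. Let $u(\eps)$ and $u'(\eps)$ be the numbers of primes $p\leq y$ of
type $1$ that divide $a$ and $b$ respectively. We claim that
\begin{equation}\label{eq:claim}
\#\{(d,\eps):d\mbox{ is typical and }\min(u(\eps),u'(\eps))\leq t/5\}=o(X).
\end{equation}

This suffices. Indeed, suppose that $\delta$ is not isolated. Then there is an
$\eps\notin\langle\delta\rangle$ such that $\eps_q\neq1$ implies $\delta_q\neq1$
for all $q\mid d$ of type $1$. As $W_q(d)$ has order $2$, the conditions
$\eps_q\neq1$, $(\delta\eps)_q\neq1$ and $\delta_q=1$ exclude each other. So
$u(\eps)+u(\delta\eps)+u'(\delta)\leq3t/5$, and $d$ occurs in \eqref{eq:claim}.

To prove the claim, we first represent $(d,\eps)$ by a lattice point. By
Lemma~\ref{lemma:good}(b), the class $\eps$ singles out a prime of degree $1$ above
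each $p\mid a$. Let $\fa$ be their product, which has norm $a$. If $\alpha\in M^*$
represents $\eps$ then, away from $S$, the element $a\alpha$ has odd valuation
exactly at the divisors of $\fa$. By the choice of $S$, we can multiply $a\alpha$
by a square to get $\beta\in\mathcal O_M$ with $(\beta)=\fa\fs$, where $\fs$ lies
in a fixed finite set of ideals supported above $S$. After multiplying by the
square of a unit, all conjugates of $\beta$ are $O(a^{1/3})$. Modulo squares we
have $\Nm(\beta)=a$, and hence
\begin{equation}\label{eq:param}
\eps=\beta\,\Nm(\beta),\qquad d=b\,\Nm(\beta).
\end{equation}
So $(\beta,b)$ determines $(d,\eps)$. We also see that a given $a$ allows
$O(3^{\omega(a)})$ classes $\eps$. Note that $|b|>Y$, because $a$ has no prime
factor of type $0$.

\emph{The range $a\leq Y$.} Fix $a$ and $\eps$. The field $K=M(\sqrt\alpha)$ has
degree $6$ and discriminant $Y^{O(1)}$. If $p\notin S$ and $\eps_p=1$, then
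$r_K(p)=2r(p)$. By Lemma~\ref{lemma:stark}, the sum of $r(p)/p$ over such
$p\leq X$ is at most $(\frac12+o(1))\lambda$. The sum over all $p\leq X$ outside
$S$ is $\lambda+O(1)$, and $r(p)\leq3$. Therefore
$$\sum_{p\leq X,\ p\notin S,\ \eps_p\neq1}\frac1p\geq\Big(\frac16-o(1)\Big)\lambda.$$
None of these primes divides $b$. By Lemma~\ref{lemma:sieve}, there are
$O(Xa^{-1}(\log X)^{-1/7})$ choices for $b$. In total, this range contributes
$O(X(\log Y)^3(\log X)^{-1/7})=o(X)$.

\emph{The range $a>Y$.} We divide it into intervals $Z<a\leq2Z$, where $Z=2^iY$
and $Y\leq Z\leq X/Y$. Then $(\beta,b)\in\mathcal O_M\times\ZZ\simeq\ZZ^4$ lies in
a box of volume $O(X)$ with sides of length at least
$$H=\min(Z^{1/3},X/Z)\geq y.$$
We sieve by the local conditions, much as Serre \cite{serre} does to bound the
number of soluble conics. For $p\notin S$, let $\Omega_p$ be the set of
$(\beta,b)$ such that $p^2\nmid b\,\Nm(\beta)$ and
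$\beta\,\Nm(\beta)\in W_p(b\,\Nm(\beta))$. It is defined modulo $p^2$, and by
\eqref{eq:param} it contains our lattice points. We write $r=r(p)$ and compute its
density up to $O(p^{-2})$, using Lemma~\ref{lemma:good}.
\begin{itemize}
\item The pairs with $p\nmid b\,\Nm(\beta)$ have density $1-(1+r)/p$. They all lie
in $\Omega_p$.
\item The pairs with $p\,\|\,b$ and $p\nmid\Nm(\beta)$ have density $1/p$. Such a
pair lies in $\Omega_p$ precisely if $\beta\,\Nm(\beta)$ is a square in
$M\otimes\QQ_p$. The homomorphism $\beta\mapsto\beta\,\Nm(\beta)$ maps the units
onto $W_p(1)$, so this holds for a proportion $1/(1+r)$.
\item The pairs with $p\nmid b$ and $p\,\|\,\Nm(\beta)$ have density $r/p$. Here
$\beta$ is divisible by one prime $\fp$ of degree $1$. The pair lies in $\Omega_p$
precisely if the unit $\beta b(\theta_\fp-\theta)$ is a square at each of the other
primes above $p$. This again holds for a proportion $1/(1+r)$.
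\end{itemize}
So $\Omega_p$ has density $1-r(p)/p+O(p^{-2})$. If $p$ is of type $1$, then each of
the last two cases contributes $1/(2p)+O(p^{-2})$.

Let $f_p=1$ for $p\in S$. Otherwise let $f_p$ be the indicator function of
$\Omega_p$, multiplied by $\frac45$ if $p\leq y$ is of type $1$ and
$p\mid\Nm(\beta)$. For these primes, the extra factor lowers the mean by
$1/(10p)+O(p^{-2})$. Since $r(p)$ has average $1$, we get
$$\prod_{p\leq H}m_p\ll(\log H)^{-1}(\log y)^{-1/20}.$$
A pair with $u(\eps)\leq t/5$ has weight
$\prod f_p\geq(4/5)^{t/5}\geq(\log y)^{-9/200}$. By Lemma~\ref{lemma:sieve}, the
number of such pairs in the box is
\begin{equation}\label{eq:box}
O\big(X(\log H)^{-1}(\log y)^{-1/200}\big).
\end{equation}
The sum of $1/\log H$ over the values of $Z$ is $O(\lambda)$, and
$(\log y)^{-1/200}\ll\lambda^{-2}$. So the total is $O(X/\lambda)$. The same bound
holds for $u'(\eps)\leq t/5$, if we apply the factor $\frac45$ when $p\mid b$
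instead. This proves \eqref{eq:claim}.

\medskip
\noindent\emph{Proof of} (b): Suppose that $a$ violates (b) for a typical $d$. Write
$a=a_0a_1$, where $a_1>0$ is the product of the prime factors of type $3$, and put
$d=a_1b$. Again $|b|>Y$. There are finitely many possibilities for $a_0$, so we fix
it.

Suppose that $a_1\leq Y$. The field $\QQ(\sqrt\Delta,\sqrt a)$ has degree $4$, and
every prime $s$ of type $0$ with $\left(\frac as\right)=1$ splits completely in it.
By Lemma~\ref{lemma:stark}, the sum of $1/s$ over such $s\leq X$ is at most
$(\frac14+o(1))\lambda$. So the other primes of type $0$ up to $X$, none of which
divides $b$, have reciprocal sum at least $(\frac1{12}-o(1))\lambda$. By
Lemma~\ref{lemma:sieve}, there are $O(X\log Y(\log X)^{-1/13})=o(X)$ pairs
$(a_1,b)$.

For $Z<a_1\leq2Z$, with $Z$ and $H$ as before, we apply Lemma~\ref{lemma:sieve} to
$(a_1,b)\in\ZZ^2$ with
$$f_p=\begin{cases}
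0&\mbox{if $p$ is of type $0$ or $1$ and $p\mid a_1$,}\\
0&\mbox{if $p$ is of type $0$, $p\mid b$ and $\left(\frac{a_0a_1}p\right)=-1$,}\\
\frac12&\mbox{if $p\leq y$ is of type $3$ and $p\mid a_1b$,}\\
1&\mbox{otherwise.}
\end{cases}$$
Up to $O(p^{-2})$, the mean is $1-3/(2p)$ for type $0$. It is $1-1/p$ for type $1$
and for $p\leq y$ of type $3$. Hence
$\prod_{p\leq H}m_p\ll(\log H)^{-1}(\log y)^{-1/6}$. As $d$ is typical, our pairs
have weight at least $2^{-t/5}\geq(\log y)^{-1/7}$. Their number is therefore
bounded by \eqref{eq:box}, and we conclude as before.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thrm:twists}}
Let $d$ satisfy (a) and (b) of Proposition~\ref{prop:generic}, and let
$\delta\in\Sel(E^d/\QQ)$ represent $\xi\neq0$. Put $m=\dim\Sel(E^d/\QQ)$. We apply
Lemma~\ref{lemma:switch}, taking for every $R_j$ the set of prime divisors of $d$
of type $1$, and $W_q'=W_q(1)$. Let $n_1=q_1\cdots q_{m-1}$. Then
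$\left(\frac\Delta{n_1}\right)=(-1)^{m-1}$.

Let $\Sigma$ consist of $\infty$, the primes in $S$ and the divisors of $d$ of type
$3$. Put $a_\infty=-1$ and $a_p=p$, and let $G\subset\QQ^*/\QQ^{*2}$ be the group
with basis $(a_v)_{v\in\Sigma}$. It contains $\Delta$. By quadratic reciprocity, an
integer $e\equiv1\pmod4$ without prime factors in $\Sigma$ is a square in $\QQ_v$,
for $v\in\Sigma$, precisely if $\big(\frac{a_v}{|e|}\big)=1$.

By (b), the characters $\left(\frac\cdot s\right)$ of $G$, with $s\mid d$ of type
$0$, have common kernel $\langle\Delta\rangle$. So every character of $G$ that is
trivial on $\Delta$ has the form $\big(\frac\cdot{n_0}\big)$, where $n_0$ is a
product of distinct prime divisors of $d$ of type $0$.

If $m$ is odd, let $\chi$ be the trivial character of $G$. If $m$ is even, then the
root number is $+1$, so $E^d$ has a neutral place $v_0$. This place lies in
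$\Sigma$, and $a_{v_0}$ occurs in $\Delta$ to an odd power. In that case, let $\chi$
be $-1$ on $a_{v_0}$ and $1$ on the other $a_v$. In both cases
$\chi(\Delta)=(-1)^{m-1}$. We can therefore choose $n_0$ such that
$\big(\frac\cdot{n_0n_1}\big)=\chi$ on $G$. Let $e=\pm n_0n_1$, with
$e\equiv1\pmod4$.

We compare $W_v(de)$ with $W_v(d)$. At the places in $\Sigma$ other than $v_0$, the
number $e$ is a square. At $v_0$ the two groups agree by Lemma~\ref{lemma:neutral}.
By Lemma~\ref{lemma:good}, they also agree at the primes outside $S$ that do not
divide $d$, at the primes of type $0$, and at the divisors of $d/n_1$ of type $1$.
Finally, $W_q(de)=W_q(1)$ for $q\mid n_1$. Consequently,
$$\Sel(E^{de}/\QQ)=\langle\delta\rangle.$$

Let $n$ be the product of the prime divisors of $d$ outside $S$. The curve $E^d$ has
additive reduction at these primes. So $n^2\mid N$, and the newform of $E^d$
satisfies $f^\flat=f$. We apply Proposition~\ref{prop:trace} and
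Corollary~\ref{cor:visible} to $E^d$, with $L=N$. By multiplicity one, $E_1$ is the
optimal curve in $J_0(N)$.
\hfill$\square$

\section{Elliptic curves ordered by height}\label{sec:height}

In this section we prove Theorem~\ref{thrm:height}. Here the primes of
multiplicative reduction take over the role of the primes of type $1$.

Every elliptic curve over $\QQ$ has a unique model $y^2=x^3+a_4x+a_6$ over $\ZZ$
such that no prime satisfies both $p^4\mid a_4$ and $p^6\mid a_6$. Its height is
$\max(4|a_4|^3,27a_6^2)$. The number of curves of height below $X$ is asymptotic to
a constant times $X^{5/6}$. By Duke \cite{duke}, the curves with a rational isogeny
of prime degree have density $0$, and we discard them. We use the following results
from Bhargava and Shankar \cite{bhasha}.
\begin{itemize}
\item[(i)] The average size of $\Sel(E/\QQ)$ is $3$ (Theorem~1.1).
\item[(ii)] The upper density of the curves with $\ell^2\mid\Delta$ for some prime
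$\ell>Q$ tends to $0$ as $Q\to\infty$ (Proposition~3.16).
\item[(iii)] Every $\delta\in\Sel(E/\QQ)$ is represented by an integral binary
quartic form $g$ with invariants $I=-2^4\cdot3a_4$ and $J=-2^6\cdot27a_6$
(Theorem~3.5). The $\mathrm{GL}_2(\ZZ)$-class of $g$ determines $(E,\delta)$.
\item[(iv)] Consider a $\mathrm{GL}_2(\ZZ)$-stable set of integral binary quartic
forms that is defined by finitely many congruences and has density $\kappa$. The
number of classes of irreducible forms in it with $\max(|I|^3,J^2/4)<X$ is
$(c\kappa+o(1))X^{5/6}$, where $c$ is an absolute constant (Theorems~1.6 and 2.11).
\end{itemize}
In (iii), the roots of $g$ form the $E[2]$-torsor $\delta$. So $\delta_\ell=1$
precisely if $g$ has a root in $\PP^1(\QQ_\ell)$. Since $E(\QQ)[2]=0$, the form $g$
is irreducible if $\delta\neq1$.

We call a prime $\ell>3$ \emph{active} for $E$ if $\ord_\ell\Delta=1$ and
$W_\ell(\ell)\neq W_\ell(1)$. We call it active for a form $g$ if it is active for
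the curve $y^2=x^3-\frac I3x-\frac J{27}$.

\begin{lemma}\label{lemma:density}
The set of integral binary quartic forms for which $\ell$ is active and that have no
root in $\PP^1(\QQ_\ell)$ is $\mathrm{GL}_2(\ZZ)$-stable and is defined modulo
$\ell^2$. Its density is $\kappa_\ell=1/(4\ell)+O(\ell^{-2})$.
\end{lemma}
\begin{proof}
If $\ell$ divides the discriminant of $g$ exactly once, then $g$ has exactly one
repeated root modulo $\ell$. This root is double and does not lift to $\QQ_\ell$. By
Hensel's lemma, $g$ then has no root precisely if its reduction is the square of a
linear form times an irreducible quadratic form. There are
$\frac12\ell(\ell-1)^2(\ell+1)$ such reductions. They are smooth points of the
discriminant hypersurface, so a proportion $1-1/\ell$ of their lifts have
discriminant of valuation $1$.

By Lemma~\ref{lemma:mult}, whether $\ell$ is active for such a lift depends only on
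$g$ modulo $\ell^2$. Multiplying $g$ by a quadratic non-residue $w$ twists the
associated curve by $w$. By the same lemma, $\ell$ is active for exactly one of $g$
and $wg$. This gives a further factor $\frac12$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thrm:height}}:
It suffices to prove the assertion involving $\eta$. By (i) and (ii), there are
$m_0$ and $Q\geq3$ such that, outside a set of upper density at most $\eta/2$, we
have $\dim\Sel(E/\QQ)\leq m_0$ and $\ell^2\nmid\Delta$ for all primes $\ell>Q$.

We successively choose finite sets of primes $P_1,\ldots,P_{m_0}$. We require every
$\ell\in P_j$ to be congruent to $1$ modulo $8$, modulo all primes up to $Q$, and
modulo all primes in the earlier sets. By Dirichlet's theorem, we can make each sum
$\nu_j=\sum_{\ell\in P_j}\kappa_\ell$ as large as we like.

For non-trivial $\delta\in\Sel(E/\QQ)$, let $u_j(\delta)$ be the number of active
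$\ell\in P_j$ with $\delta_\ell\neq1$. In terms of $g$, this counts independent
congruence conditions of densities $\kappa_\ell$. By Chebyshev's inequality, the
forms with $|u_j-\nu_j|\geq\nu_j/3$ have density at most $9/\nu_j$. By (iii) and
(iv), if the $\nu_j$ are large enough, then outside a further set of curves of upper
density at most $\eta/2$ we have
$$\tfrac23\nu_j<u_j(\delta)<\tfrac43\nu_j
\qquad\mbox{for all $j$ and all non-trivial $\delta\in\Sel(E/\QQ)$.}$$

Let $E$ be one of the remaining curves, and let $R_j$ be the set of its active primes
in $P_j$. Then $R_j$ isolates every non-trivial $\delta$. Otherwise there would be an
$\eps\notin\langle\delta\rangle$ with
$u_j(\delta)=u_j(\eps)+u_j(\delta\eps)>\frac43\nu_j$.

Let $\delta$ represent $\xi$. We apply Lemma~\ref{lemma:switch} with $d=1$ and
$W_\ell'=W_\ell(\ell)$, and we let $e$ be the product of the resulting primes. Then
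$e$ is a square in $\RR$ and in $\QQ_p$ for $p\leq Q$. At the primes $p>Q$ that do not
divide $e$, we have $W_p(e)=W_p(1)$ by Lemmas~\ref{lemma:good} and \ref{lemma:mult}.
The prime factors of $e$ are quadratic residues of each other, so
$W_\ell(e)=W_\ell(\ell)$ for $\ell\mid e$. Hence $\Sel(E^e/\QQ)=\langle\delta\rangle$.

Let $n$ be the product of the primes in $R_1\cup\cdots\cup R_{m_0}$. It is bounded in
terms of $\eta$ and does not depend on $\delta$. Each $\ell\mid n$ divides $N$ exactly
once, so $n^2\mid Nn$ and
$$f^\flat(z)=\sum_{k\mid n}\mu(k)a_k(f)f(kz).$$
Thus Proposition~\ref{prop:trace} and Corollary~\ref{cor:visible} apply with $L=Nn$.
Since $E$ has no rational isogeny of prime degree, $E_1$ is isomorphic to $E$.
\hfill$\square$

\section{Algorithmic considerations}\label{sec:algorithm}

We recall the version of Bruin's procedure \cite[Section~6]{bruin} that uses quadratic
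twists. A class $\delta\in\Sel(E/\QQ)$ determines a conic $L_\delta$ with a map $x$ to
$\PP^1$. Its rational points lie above the values $x_0$ for which
$d(x_0-\theta)\in\delta M^{*2}$ for some $d\in\QQ^*$. For such a point, $\delta$ comes
from $E^d(\QQ)$. If $\delta$ also came from $E(\QQ)$, then it would be a norm from
$\Sel(E/\QQ(\sqrt d))$. The procedure tries points of $L_\delta$ until it finds a $d$
for which $\delta$ is not such a norm.

Every $d$ for which $\delta$ comes from $E^d(\QQ)$ arises from a point of $L_\delta$.
Theorem~\ref{thrm:algorithm} therefore says that the procedure terminates, provided it
runs through all of $L_\delta(\QQ)$.

We use the following case of Morgan's theorem \cite[Section~1.3]{morgan}. \emph{If $E$
is an elliptic curve over $\QQ$ with $\Gal(\QQ(E[2])/\QQ)\simeq S_3$, then every
alternating pairing on $\Sel(E/\QQ)$ is the Cassels-Tate pairing of a quadratic twist
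of $E$ that has the same $2$-Selmer group.}

\medskip
\noindent\emph{Proof of Theorem~\ref{thrm:algorithm}}:
By \cite{cassels}, there is an $\eps\in\Sel(E/\QQ)$ whose Cassels-Tate pairing
$\langle\delta,\eps\rangle_E$ with $\delta$ is non-zero. We first find a twist whose
$2$-Selmer group has odd dimension and contains $\delta$ and $\eps$. If the root number
is $-1$, we take $E$ itself.

Otherwise, let $v_0$ be a neutral place, and let $S$ and $a_v$ be as in
Section~\ref{sec:twists}. The module $E[2]$ is absolutely simple, $H^1(S_3,E[2])=0$, and
$\delta$ and $\eps$ are independent. So these classes cut out a field with Galois group
$E[2]^2\rtimes S_3$, whose only quadratic subfield is $\QQ(\sqrt\Delta)$. This field is
linearly disjoint from the field generated by the $\sqrt{a_v}$ with
$v\in S\cup\{\infty\}$ and $v\neq v_0$. By Chebotarev's theorem, there is a prime $q$ of
type $1$ with $\delta_q=\eps_q=1$ and $\big(\frac{a_v}q\big)=1$ for these $v$. Twisting by
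$\pm q\equiv1\pmod4$ changes the local condition only at $q$, where it has order $2$. The
new Selmer group contains $\delta$ and $\eps$, and the parity of its dimension has changed
by Kramer's congruence (\cite{kramer}, \cite[Theorem~2.7]{mazrub}).

A space of odd dimension that contains $\delta$ carries an alternating pairing with kernel
$\langle\delta\rangle$. By Morgan's theorem, there is a $d$ such that
$\delta,\eps\in\Sel(E^d/\QQ)$ and the Cassels-Tate pairing of $E^d$ has this kernel. The
$2^\infty$-Selmer corank of $E^d$ is odd and at most $1$. By (C), the curve $E^d$ has rank
$1$. Its points map into the kernel of the pairing, so $\delta$ comes from $E^d(\QQ)$.

Put $K=\QQ(\sqrt d)$ and suppose that $\delta$ is the norm of $\delta'\in\Sel(E/K)$.
Restriction and corestriction are adjoint for the Cassels-Tate pairing. Furthermore, $E$
and $E^d$ are isomorphic over $K$, compatibly with the identification of their
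$2$-torsion. Hence
$$\langle\delta,\eps\rangle_E=\langle\delta',\res\,\eps\rangle_{E/K}
=\langle\delta,\eps\rangle_{E^d}=0,$$
which is a contradiction.
\hfill$\square$

\section{Examples}

We indicate what the hypotheses amount to for two familiar curves.

\medskip
\noindent\textbf{Example 1. Negative discriminant.} The curve $y^2+y=x^3-x^2$ has
discriminant $-11$ and no rational point of order $2$. So its $2$-division field has Galois
group $S_3$, and $\infty$ is neutral for every twist. For almost all square-free $d$, with
no further condition, all of $\Sha[2]$ of the twist by $d$ is visible at the level of its
conductor.

\medskip
\noindent\textbf{Example 2. Positive discriminant.} The main example in \cite{bruin} is
$$E:y^2=x^3-22x^2+21x+1.$$
The cubic is irreducible and has discriminant $210649=313\cdot673$. Each of the two prime
factors is neutral for $E^d$, unless it divides $d$. So Theorem~\ref{thrm:twists} applies to
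almost all square-free $d$ that are not divisible by $210649$, and
Theorem~\ref{thrm:algorithm} applies to every such twist.

\end{document}
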